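\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Global regularity by odd viscosity alone]{Global regularity for the Euler and Navier--Stokes equations with odd viscosity on $\R^3$: a linear, viscosity-independent threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider incompressible flow on $\R^3$ with ordinary viscosity $\nu\ge0$ and the nondissipative odd-viscous term $\alpha\,\partial_3\curl u$. We prove that odd viscosity alone prevents singularities. A smooth localized datum of size $M$, with no symmetry, generates a global smooth solution as soon as $|\alpha|\ge CM$, where $C$ does not depend on $\nu$. The Euler case $\nu=0$ is included, and in that case the solution scatters. The regularity used to measure $M$ may be arbitrarily close to the scaling-critical one. We also obtain a linear approximation with error $O(M^2/|\alpha|)$ and an inviscid limit, both uniform for all time. The resulting $H^3$ bound fails under every sublinear threshold. The proof is a contraction argument for the space-time Fourier transform of the nonlinearity. Its geometric input is that the phase of two equal-helicity waves is affine on each hyperboloid on which their helical null factor is constant.
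\end{abstract}
\maketitle

\section{The equation and the main results}

A fluid whose constituents spin about a common axis can sustain a viscous stress that does no work \cite{ML,Khain}. This odd viscosity produces anisotropic waves whose frequency grows quadratically with the wavenumber. Simulations show that these waves obstruct the transfer of energy to small scales \cite{deWit}. The corresponding mathematical question is whether they can prevent singularities.

Li, Li and Sun \cite{LLS} proved that they can on the cubic torus, provided that ordinary viscosity $\nu>0$ is also present. For data of $H^2$ norm at most $M$, their sufficient condition is
\[
 |\alpha|/\nu\ge C_\epsilon(1+M/\nu)^{9876/719+\epsilon}.
\]
The coefficient required by this condition diverges as $\nu\to0$, and they leave the sharp threshold open. We show that on the whole space no dissipation is needed and the threshold is linear in the datum.

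Let $\PP$ denote the Leray projector on $\R^3$. The equation is
\begin{equation}\label{eq:main}
 \partial_tu+\PP((u\cdot\nabla)u)=\nu\Delta u+\alpha Lu,
 \qquad L=\partial_3\curl,\qquad u(0)=u_0,
\end{equation}
with constants $\nu\ge0$ and $\alpha\in\R$. The datum is always real, divergence free and square integrable. Put
\[
 \bar\nu=\max(\nu,|\alpha|),\qquad S(t)=e^{t(\nu\Delta+\alpha L)}\PP .
\]
A \emph{solution} is a field in $C_tL^2$ satisfying the Duhamel form of \eqref{eq:main}. It is \emph{strong} if it belongs to $C_tH^3$. For $s>2$ and $0<\kappa<1$, we measure the datum by a H\"older norm in frequency,
\[
 [u_0]_{s,\kappa}=\bigl\|\br\xi^{s-1}\,\widehat{\curl u_0}\bigr\|_{C^\kappa(\R^3)},
 \qquad \br\xi=(1+|\xi|^2)^{1/2}.
\]
For example, $[u_0]_{3,\kappa}\le C\norm{\br x^\kappa(1-\Delta)\curl u_0}_{L^1}$. Every Schwartz vorticity is admissible. The equation has the Navier--Stokes scaling, and $s=2$ is the critical regularity.

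\begin{theorem}[Viscosity-independent global regularity]\label{thm:main}
Let $s>2$, $0<\kappa<1$ and $0\le m<s-\frac32$. There is $C_*=C_*(s,\kappa,m)$ with the following property. If $M>0$, $[u_0]_{s,\kappa}\le M$ and
\begin{equation}\label{eq:threshold}
 \max(\nu,|\alpha|)\ge C_*M,
\end{equation}
then \eqref{eq:main} has a global solution $u\in C([0,\infty);H^m)$ with
\begin{equation}\label{eq:bound}
 \sup_{t\ge0}\norm{u(t)}_{H^m}\le C_*M .
\end{equation}
Suppose also that $[u_0]_{6,\kappa}$ is finite, of any size. Then $u$ is the unique strong solution, it is bounded in $H^3$ for all time, and every higher Sobolev regularity of $u_0$ persists. In particular, a Schwartz vorticity gives $u\in C^\infty([0,\infty)\times\R^3)$. The case $\nu=0$ is included.
\end{theorem}

For a fixed profile with velocity scale $U$ and length scale $\ell_0$, dilation turns \eqref{eq:threshold} into $U\ell_0/\max(\nu,|\alpha|)\le c$. Thus odd viscosity can replace ordinary viscosity in the Reynolds number that guarantees regularity.

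\begin{theorem}[Linear asymptotics and the inviscid limit]\label{thm:asym}
There are $C,\delta>0$, depending only on $s,\kappa,m$, such that the solution constructed in Theorem~\ref{thm:main} has the following properties.
\begin{enumerate}
\item[(a)] For all $0\le t_0\le t$,
\[
 \norm{u(t)-S(t-t_0)u(t_0)}_{H^m}\le C\,\frac{M^2}{\bar\nu}\,(1+\bar\nu t_0)^{-\delta}.
\]
\item[(b)] If $\nu=0$, there is $u_+\in H^m$ with
$\norm{u(t)-e^{\alpha tL}u_+}_{H^m}\le CM^2|\alpha|^{-1}(1+|\alpha|t)^{-\delta}$.
\item[(c)] Fix $|\alpha|\ge C_*M$ and suppose that $[u_0]_{6,\kappa}<\infty$. The solutions $u^\nu$ with viscosity $\nu$ satisfy
\[
 \lim_{\nu\downarrow0}\ \sup_{t\ge0}\norm{u^\nu(t)-e^{\nu t\Delta}u^0(t)}_{L^2}=0 .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Sharpness of the linear order]\label{thm:sharp}
There is a datum $v_0$ with $\curl v_0\in C_c^\infty$ and the following property. For each $A>0$ there is $\varepsilon>0$ such that, whenever $M>0$ and $\max(\nu,|\alpha|)\le\varepsilon M$, the maximal strong solution with datum $Mv_0$ satisfies $\sup_t\norm{u(t)}_{H^3}>AM$.
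\end{theorem}

Consequently, a bound of the form \eqref{eq:bound} with $m=3$ cannot hold under any threshold of size $o(M)$.

\subsection{Contributions and proof strategy}
Three obstacles appear at $\nu=0$. The nonlinearity is quadratic and loses a derivative. Linear waves decay only like $t^{-1}$. Finally, the dispersion relation vanishes on the plane $\xi_3=0$, which carries the two-dimensional Euler dynamics.

We take as unknown the source $F=u\times\curl u$, augmented by a term encoding the datum, and recover $u$ from Duhamel's formula. We then show that the space-time Fourier transform of $F$ has a small amount of regularity in $L^b(\R^4)$, for a large finite $b$. Once the source has this regularity, it is immaterial which of its frequencies are resonant. Only the phase of the two \emph{input} waves has to be analyzed.

Lemma~\ref{lem:level} is the geometric step. With the helical null factor as a weight, this phase has a bounded density, and its nearly stationary points carry a small part of that density. The result is an $L^\infty$ estimate with no derivative loss, Lemma~\ref{lem:sup}. Summing that estimate over time scales would cost a logarithm. Interpolation with an $L^2$ estimate, for which the decay $t^{-1}$ is exactly sufficient, removes the logarithm in Proposition~\ref{prop:local}. A weight coupling frequency to distance in space-time then closes a contraction. No normal form or commuting vector field is used.

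\subsection{Odd fluids and related well-posedness results}
The model \eqref{eq:main} is the one studied in \cite{deWit,LLS}. We know of no earlier global regularity theorem for it with $\nu=0$. Planar odd fluids of variable density have a local theory \cite{FGS}. The operator $L$ also governs whistler waves in electron magnetohydrodynamics. Jeong and Oh \cite{JO} used the lower bound on their vertical group velocity to prove local well-posedness for that system, and the same bound handles our transversal interactions.

For $\alpha=0$ and $\nu>0$, Theorem~\ref{thm:main} is a small-data result of classical type; compare \cite{LJS}. For $\alpha=\nu=0$ nothing of the kind holds. Sobolev norms can grow without bound \cite{CJ}, and a recent construction of OpenAI, presented in \cite{Zheng}, gives blowup from a $C_c^\infty$ datum. By rescaling, such data may have arbitrarily small amplitude.

\subsection{Rotating fluids and dispersive methods}
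The closest inviscid results concern the Coriolis force. Guo, Pausader and Widmayer \cite{GPW} constructed global small axisymmetric solutions, and Ren and Tian \cite{RT} removed the symmetry. The cancellation between inputs of equal length and helicity goes back to the triad coefficient of \cite{Waleffe}. Its use against the two-dimensional subsystem is due to \cite{RT}. The Coriolis operator has order zero and a different resonance geometry, and those proofs treat a quasilinear problem by vector fields and normal forms.

Several general ideas used below are also established. Integration by parts where group velocities differ belongs to the space-time resonance method \cite{GMS}. Recovering a derivative from fast propagation is the mechanism of \cite{KPV}. Fourier--Lebesgue restriction norms were developed in \cite{Grunrock}, and reductions of multilinear estimates to level sets of the phase appear in \cite{KM,COS}. The additions here are the level-set computation for odd waves and the weighted space of sources that turns it into an all-time estimate.

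\subsection{Normalization and the scope of the bounds}
If $u$ solves \eqref{eq:main} and $c>0$, then
\begin{equation}\label{eq:scaling}
 c^{-1}u(t/c,x)\quad\text{solves \eqref{eq:main} with coefficients }(\nu/c,\alpha/c).
\end{equation}
In Sections~\ref{sec:linear}--\ref{sec:space} we therefore assume $\bar\nu=1$. Thus $\nu,|\alpha|\le1$, and either $|\alpha|=1$ or $\nu=1$.

The argument uses the escape of waves to infinity and does not determine the periodic threshold of \cite{LLS}. Theorem~\ref{thm:sharp} concerns the uniform bound; it does not assert blowup below the threshold.

\section{Notation and constants}

Write $z=(t,x)$ and $\zeta=(\tau,\xi)$. A hat denotes the Fourier transform in $x$, and a tilde the transform in $z$. Put
\[
 |F|_b=\norm{\widetilde F}_{L^b(\R^4)}.
\]
Implicit constants may depend on the fixed exponents, but never on $\nu$, $\alpha$ or a dyadic parameter. A constant $C$ occurring in an exponent is absolute.

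Fix a smooth even $\chi:\R\to[0,1]$, equal to one near $[-1,1]$ and supported in $(-2,2)$. On vectors it is evaluated at their length. Set
\[
 \varphi(y)=\chi(y)-\chi(2y),\qquad \varphi^*(y)=\chi(y/2)-\chi(4y),
 \qquad \psi(t)=\one_{t>0}\,\varphi(t).
\]
The frequencies $N,K$ and the time scales $\theta$ range over $2^{\mathbb Z}$. The radii $R,T$ range over $1,2,4,\dots$. Let $P_N$ and $P_N^*$ have symbols $\varphi(\xi/N)$ and $\varphi^*(\xi/N)$, so that $P_N^*P_N=P_N$. The functions $\chi_1=\chi(z)$ and $\chi_R=\varphi(z/R)$, $R\ge2$, form a partition of unity on $\R^4$.

A \emph{source of radius $R$} is a $\mathbb C^3$-valued distribution supported in $|z|\le4R$. For such a source, Bernstein's inequalities give
\begin{equation}\label{eq:bern}
 |F|_\infty\lesssim R^{4/b}|F|_b,\qquad
 \sup_\xi\norm{\widetilde F(\cdot,\xi)}_{L^b}\lesssim R^{3/b}|F|_b,\qquad
 \norm{\nabla\widetilde F}_{L^\infty}\lesssim R|F|_\infty .
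\end{equation}
Multiplication by $\chi(z/R)$ or $\chi_R$ is uniformly bounded for every norm $|\cdot|_b$. By the M.~Riesz theorem, so is multiplication by $\one_{t>t_0}$ when $1<b<\infty$. Since $\widetilde\chi_T$ has mean zero for $T\ge2$, we also have, for $0<\gamma\le1$ and $1\le b\le\infty$,
\begin{equation}\label{eq:holder}
 |\chi_TF|_b\lesssim T^{-\gamma}\Bigl(|F|_b+
 \sup_{\zeta'\ne0}|\zeta'|^{-\gamma}\norm{\widetilde F(\cdot+\zeta')-\widetilde F}_{L^b}\Bigr).
\end{equation}

We use the classical local theory in the following form \cite[Chapter~3]{MB}, \cite{KP}. A datum in $H^{m'}$, $m'\ge3$, has a maximal solution in $C_tH^{m'}$. It is unique among strong solutions and continues as long as $\int\norm{\nabla u}_{L^\infty}dt$ is finite. The energy proof applies unchanged to \eqref{eq:main}, because $L$ is a skew-adjoint Fourier multiplier.

\section{The linear operator and the helical projections}\label{sec:linear}

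For $a=\pm1$, let $\Pi_a(\xi)$ be the orthogonal projection onto the eigenspace of $i\xi\times$ with eigenvalue $a|\xi|$. These matrices are smooth and homogeneous of degree zero away from the origin, and their sum is the symbol of $\PP$. Hence $S(t)$ has symbol
\[
 \sum_{a=\pm1}e^{-\nu t|\xi|^2+i\alpha ta\lambda(\xi)}\,\Pi_a(\xi),
 \qquad \lambda(\xi)=\xi_3|\xi| .
\]
For divergence-free fields define
\begin{equation}\label{eq:B}
 B(u,v)=\tfrac12(u\times\curl v+v\times\curl u)
 =\tfrac12\bigl(\nabla(u\cdot v)-\nabla\cdot(u\otimes v+v\otimes u)\bigr).
\end{equation}
The Duhamel form of \eqref{eq:main} is
\begin{equation}\label{eq:duhamel}
 u(t)=S(t)u_0+\int_0^tS(t-t')B(u,u)(t')\,dt'.
\end{equation}
If $v_1$ and $v_2$ lie in the ranges of $\Pi_{a_1}(p)$ and $\Pi_{a_2}(q)$, then
\begin{equation}\label{eq:null}
 B(v_1e^{ip\cdot x},v_2e^{iq\cdot x})=-\tfrac12\,n\,(v_1\times v_2)\,e^{i(p+q)\cdot x},
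 \qquad n=a_1|p|-a_2|q| .
\end{equation}
We call $n$ the \emph{null factor}.

\begin{lemma}[Dispersion relation]\label{lem:disp}
For $\xi\ne0$ we have $|\xi|\le\partial_3\lambda\le2|\xi|$, $|\nabla\lambda|\lesssim|\xi|$ and $|\nabla^2\lambda|\lesssim1$. The Hessian of $\lambda$ has rank at least two.
\end{lemma}
\begin{proof}
The bounds follow from $\partial_3\lambda=|\xi|+\xi_3^2/|\xi|$ and homogeneity. Put $r^2=\xi_1^2+\xi_2^2$. In the cylindrical frame, the Hessian splits into the azimuthal eigenvalue $\xi_3/|\xi|$ and the block
\[
 |\xi|^{-3}\begin{pmatrix}\xi_3^3&r^3\\ r^3&\xi_3(3r^2+2\xi_3^2)\end{pmatrix}.
\]
If $\xi_3\ne0$, both the eigenvalue and the block are nonzero. If $\xi_3=0$, the block is invertible.
\end{proof}

We decompose the Duhamel operator according to frequency and elapsed time:
\[
 \G_N^\theta F(t)=\int\psi(t'/\theta)\,S(t')P_N^*F(t-t')\,dt'.
\]
Its space-time symbol is
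\[
 \varphi^*(\xi/N)\sum_ag_\theta\bigl(\tau-\alpha a\lambda(\xi),\xi\bigr)\Pi_a(\xi),
 \qquad g_\theta(\sigma,\xi)=\int\psi(t/\theta)e^{-it\sigma-\nu t|\xi|^2}dt .
\]
Put $h_\theta(\sigma)=\theta\br{\theta\sigma}^{-2}$, whose integral is $\pi$. Two integrations by parts in $t$ give, for $N/4\le|\xi|\le4N$,
\begin{equation}\label{eq:g}
 |g_\theta|+\theta^{-1}|\partial_\sigma g_\theta|+N|\nabla_\xi g_\theta|
 \lesssim\br{\nu\theta N^2}^{-2}h_\theta(\sigma).
\end{equation}
Replacing the function $\psi(t)$ by $i\psi(t)/t$ defines $g_\theta^\flat$. It obeys the same bounds, and $\partial_\sigma g_\theta^\flat=\theta g_\theta$.

\begin{lemma}[Waves emitted by a localized source]\label{lem:linear}
Let $F$ be a source of radius $R$ and let $2\le b<\infty$. Put $X=\br NR$, $\ell=\br N\theta$ and $u^\theta=\G_N^\theta F$. Then
\begin{align}
 \norm{u^\theta}_{L^2(\R^4)}+\norm{\nabla_xu^\theta}_{L^2(\R^4)}&\lesssim\ell\,|F|_2,\label{eq:L2}\\
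 \norm{u^\theta}_{L^\infty(\R^4)}+\norm{\nabla_xu^\theta}_{L^\infty(\R^4)}
 &\lesssim X^C\min(\ell^{1/b},\ell^{-1})\,|F|_b.\label{eq:decay}
\end{align}
For every time interval $J$ of unit length,
\begin{equation}\label{eq:trace}
 \sum_\theta\ \sup_{t\in J,\ \xi}|\widehat{u^\theta}(t,\xi)|\lesssim R^{4/b}\log(2R)\,|F|_b .
\end{equation}
\end{lemma}
\begin{proof}
Estimate \eqref{eq:L2} follows from $|g_\theta|\lesssim\theta$. If $\theta\le1$, H\"older's inequality gives $|u^\theta|_1\lesssim\br N^3\theta^{1/b}|F|_b$. This implies \eqref{eq:decay}, since then $\theta\le\ell\le X$.

Let $\theta\ge1$, and let $\mathcal K(t,x)$ be the convolution kernel of $\G_N^\theta$. Rescale $\xi$ by $N$ in its Fourier integral. The amplitude, including the heat factor, is bounded in every $C^j$ uniformly in $\nu tN^2$. If $|\alpha|=1$, the phase has a Hessian of rank at least two. Stationary phase in two variables \cite[Chapter~VIII]{Stein} then gives
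\[
 |\mathcal K|\lesssim N^3(N^2\theta)^{-1}.
\]
If $\nu=1$, the heat factor gives the same bound. Each derivative in $z$ costs at most $\br N^2$.

Now $u^\theta(z)$ is the pairing of $F$ with $\chi(\cdot/8R)\mathcal K(z-\cdot)$. The $H^3(\R^4)$ norm of this test function controls the $L^1$ norm of its Fourier transform, and is $O(R^2\br N^7/\theta)$. The same reasoning applies to $\nabla_x\mathcal K$. With \eqref{eq:bern}, this proves \eqref{eq:decay}.

For \eqref{eq:trace}, invert the transform in $\tau$. By \eqref{eq:bern} and \eqref{eq:g}, every term is $O(R^{4/b}|F|_b)$ and also $O(\theta^{1/b}R^{3/b}|F|_b)$. Use the second bound for $\theta\le1$ and the first for $1<\theta<16R$. When $\theta\ge16R$, the field $u^\theta$ is supported in $\theta/4\le t\le3\theta$, so only boundedly many such terms are nonzero on $J$.
\end{proof}

\section{Level sets of the two-wave phase}\label{sec:level}

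Consider input frequencies $N_1\ge N_2$ and an output frequency $K$. An interaction is possible only if $K\le16N_1$, which we assume. Define
\begin{equation}\label{eq:DL}
 D=\frac{N_1N_2^2}{K},\qquad
 \Lambda=\Bigl(N_2+\frac1{N_2}\Bigr)\Bigl(1+\frac{N_1}K\Bigr).
\end{equation}
The quantity $D$ will be the size of the interaction, and small powers of $\Lambda$ will be admissible losses. Each of $\br{N_2}$, $N_1^{-1}$, $N_2^{-1}$, $K^{-1}$ and $N_1/K$ is at most $\Lambda$. Also $D\gtrsim N_2^2\ge\Lambda^{-2}$. When $N_1\sim K$, neither $D$ nor $\Lambda$ grows with $N_1$. This is why no derivative will be lost.

Fix signs $a_1,a_2$ and a vector $k$ with $K/2\le|k|\le2K$. Write $q=k-p$, let $n$ be as in \eqref{eq:null}, and put
\begin{gather*}
 \Psi(p)=a_1\lambda(p)+a_2\lambda(q),\\
 E=\{p:\ N_1/4\le|p|\le4N_1,\ N_2/4\le|q|\le4N_2\},\\
 E_\eta=\{p\in E:\ |\nabla\Psi|\le2\eta N_1\ \text{ or }\ |n|\le2\eta N_1\}.
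\end{gather*}

\begin{lemma}[Weighted density of the phase]\label{lem:level}
For every integrable $h\ge0$ on $\R$ and every $0<\eta\le1$,
\[
 \int_E|n|\,h(\Psi)\,dp\lesssim D\norm h_{L^1},\qquad
 \int_{E_\eta}|n|\,h(\Psi)\,dp\lesssim D\Lambda^3\eta^{1/2}\norm h_{L^1}.
\]
\end{lemma}
\begin{proof}
We may assume that $E$ is nonempty.

\emph{Step 1 (transversal interactions).} We have
$\partial_3\Psi=a_1\partial_3\lambda(p)-a_2\partial_3\lambda(q)$.
If $a_1\ne a_2$, this has a fixed sign, and both $|\partial_3\Psi|$ and $|n|$ are at least $|p|+|q|$. If $N_1\ge128N_2$, then on the whole ball $|q|\le4N_2$ both are at least $|p|-2|q|\ge N_1/8$.

In either case, $\Psi$ is injective on each vertical section of $E$, and $|\partial_3\Psi|\sim|n|\sim N_1$ on $E$. Integrate in $p_3$ first. The horizontal projection of $E$ has area $O(N_2^2)$, which proves the first bound. The set $E_\eta$ is empty for $\eta<1/16$, so the second bound follows too.

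\emph{Step 2 (coordinates).} It remains to treat $a_1=a_2$ and $N_1\sim N_2$. We may take both signs positive. By homogeneity we normalize $|k|=1$, and $N_1$ becomes a number $\varrho$ with $1\lesssim\varrho\lesssim\Lambda$. It suffices to bound the two integrals by $\varrho^3\norm h_{L^1}$ and $\varrho^6\eta^{1/2}\norm h_{L^1}$.

Complete $k$ to an orthonormal basis $k,e,e'$ in which the vertical unit vector is $k_3k+(1-k_3^2)^{1/2}e$. Outside a null set, we can write uniquely
\[
 p=\tfrac12\Bigl[(1+n\br Y)\,k+\sqrt{1-n^2}\,(Y_1e+Y_2e')\Bigr],
 \qquad -1<n<1,\quad Y\in\R^2 .
\]
Indeed, this formula gives $|p|=(\br Y+n)/2$ and $|q|=(\br Y-n)/2$. On $E$ we have $\br Y\le8\varrho$. If $\vartheta$ is the polar angle of $Y$, the bipolar volume element is
\[
 dp=|p||q|\,d|p|\,d|q|\,d\vartheta=\frac{\br Y^2-n^2}{8\br Y}\,dY\,dn .
\]
Since $2\Psi=k_3(|p|+|q|)+(p_3-q_3)n$, we obtain
\begin{equation}\label{eq:affine}
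 \begin{gathered}
 2\Psi=f(Y):=A_0\br Y+A_1Y_1,\\
 A_0=(1+n^2)k_3,\qquad A_1=n\sqrt{(1-n^2)(1-k_3^2)} .
 \end{gathered}
\end{equation}
For fixed $n$ we have $\nabla f=A_0Y/\br Y+(A_1,0)$. Expanding the squares gives
\[
 |\nabla f|^2+(Y\cdot\nabla f)^2=f^2+A_1^2-A_0^2 .
\]
Put $y=n^2$. On the level curve $\Gamma_{c,n}=\{f=c,\ \br Y\le8\varrho\}$, the right side equals
\[
 Q_c(y)=c^2+y(1-y)(1-k_3^2)-(1+y)^2k_3^2 .
\]
This is a quadratic polynomial in $y$ with leading coefficient $-1$, for every $c$ and $k$. On $\Gamma_{c,n}$,
\begin{equation}\label{eq:grad}
 |\nabla f|^2\le Q_c(y)\le\br Y^2|\nabla f|^2 .
\end{equation}

\emph{Step 3 (the first bound).} For $0<|n|<1$, the function $f$ is convex or concave and has at most one critical point. The coarea formula and \eqref{eq:grad} give
\begin{equation}\label{eq:coarea}
 \int_E|n|h(\Psi)\,dp\lesssim\varrho^2\int_\R h(c/2)
 \int_{\{|n|<1,\ Q_c(n^2)>0\}}\frac{\operatorname{length}\Gamma_{c,n}}{\sqrt{Q_c(n^2)}}\,|n|\,dn\,dc .
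\end{equation}
Each curve occurring here lies on the boundary of a convex set. Hence
\[
 \operatorname{length}\Gamma_{c,n}\le2\pi\operatorname{diam}\Gamma_{c,n}\lesssim\varrho .
\]
The null factor converts $|n|\,dn$ into $dy/2$ on each half of $(-1,1)$. If $Q_c$ is positive somewhere, then $Q_c=(y-y_-)(y_+-y)$ and
\[
 \int_{y_-}^{y_+}Q_c^{-1/2}\,dy=\pi .
\]
This proves the first bound.

\emph{Step 4 (nearly stationary points).} We claim that
\begin{equation}\label{eq:diam}
 \frac{\operatorname{diam}\Gamma_{c,n}}{\sqrt{Q_c(y)}}
 \lesssim\frac{\varrho^3}{|A_0|+|A_1|}\le\frac{\varrho^3}{\sqrt{y(1-y)}} .
\end{equation}
Suppose first that $|A_0|\ge|A_1|/2$. The Hessian of $\br Y$ is at least $(8\varrho)^{-3}$ on our disc. For $Y,Y'\in\Gamma_{c,n}$, it follows that
\[
 |A_0|(8\varrho)^{-3}|Y-Y'|\le|\nabla f(Y)-\nabla f(Y')|\le2\sqrt{Q_c(y)} .
\]
If $|A_0|<|A_1|/2$, then $\sqrt{Q_c}\ge|\nabla f|\ge|A_1|/2$ on the curve, whose diameter is $O(\varrho)$. This proves the first inequality in \eqref{eq:diam}. The second follows from $A_0^2+A_1^2\ge y(1-y)$.

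We have $|\partial p/\partial Y|\lesssim1$. By \eqref{eq:grad}, a point of $E_\eta$ on $\Gamma_{c,n}$ therefore satisfies
\[
 0\le Q_c(y)\lesssim\eta^2\varrho^4\qquad\text{or}\qquad y\le4\eta^2\varrho^2 .
\]
Since $Q_c$ has leading coefficient $-1$, these conditions confine $y$ to a set of measure $O(\eta\varrho^2)$, uniformly in $c$. The integral of $(y(1-y))^{-1/2}$ over such a subset of $[0,1]$ is $O(\eta^{1/2}\varrho)$. Restricting \eqref{eq:coarea} to this set and using \eqref{eq:diam} gives $\varrho^6\eta^{1/2}\norm h_{L^1}$.
\end{proof}

\section{Localized bilinear estimates}\label{sec:bilinear}

Keep the notation \eqref{eq:DL}, with $N_1\ge N_2$. For $j=1,2$, let $F_j$ be a source of radius $R_j$, and put
\[
 u_j=\G_{N_j}^{\theta_j}F_j,\qquad \ell_j=\br{N_j}\theta_j,\qquad R=\max(R_1,R_2).
\]
The number $\ell_j$ measures the distance that the $j$th wave has traveled in space-time. We observe the product at distance $T$ from the origin and set
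\[
 \mu=\min\Bigl\{1,\ \frac R{\ell_1},\ \frac R{\ell_2},\ \frac{R_1+\ell_1}T,\ \frac{R_2+\ell_2}T\Bigr\}.
\]
Thus $\mu$ is small if one wave has traveled far beyond both sources, or if it has not yet reached the region of observation.

\begin{lemma}[Supremum estimate]\label{lem:sup}
We have
\[
 |\chi_TP_KB(u_1,u_2)|_\infty\lesssim D\min(1,\Lambda^C\mu^{1/5})\,|F_1|_\infty|F_2|_\infty .
\]
\end{lemma}
\begin{proof}
Normalize $|F_j|_\infty=1$. The field $u_j$ is supported in $\theta_j/2-4R\le t\le2\theta_j+4R$. The product therefore vanishes unless $\theta_2\lesssim\theta_1+R$. In that case $\ell_2\lesssim\ell_1+\Lambda R$, so $\min(1,R/\ell_1)\lesssim\Lambda R/\ell_2$. We may thus delete the entry $R/\ell_2$ from $\mu$ during this proof.

By \eqref{eq:null}, the transform of $P_KB(u_1,u_2)$ at $\zeta=(\tau,k)$ is a constant multiple of the sum over signs of
\[
 I(\zeta)=\varphi(k/K)\int n\,g_{\theta_1}(\sigma_1,p)\,g_{\theta_2}(\sigma_2,q)\,
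 W_1(\zeta_1)\times W_2(\zeta_2)\,d\zeta_1 .
\]
Here $\zeta_1=(\tau_1,p)$, $\zeta_2=(\tau_2,q)=\zeta-\zeta_1$, and
\[
 \sigma_1=\tau_1-\alpha a_1\lambda(p),\qquad \sigma_2=\tau_2-\alpha a_2\lambda(q),
 \qquad W_j=\varphi^*(\xi/N_j)\Pi_{a_j}\widetilde F_j .
\]
By \eqref{eq:bern}, $|W_j|\lesssim1$ and $|\nabla W_j|\lesssim\Lambda R_j$. In Steps 1--3 we assume $|\alpha|=1$.

\emph{Step 1 (size).} We have $\sigma_1+\sigma_2=\tau-\alpha\Psi(p)$. Integration of $h_{\theta_1}(\sigma_1)h_{\theta_2}(\sigma_2)$ in $\tau_1$ produces $(h_{\theta_1}*h_{\theta_2})(\tau-\alpha\Psi)$. Lemma~\ref{lem:level} gives
\begin{equation}\label{eq:majorant}
 \int_{p\in E}|n|\,h_{\theta_1}(\sigma_1)h_{\theta_2}(\sigma_2)\,d\zeta_1\lesssim D .
\end{equation}
In particular $|I|\lesssim D$. For $0<\eta\le1$, insert into the integral the cutoff
\[
 \Theta=\Bigl(1-\chi\Bigl(\frac{a_1\nabla\lambda(p)-a_2\nabla\lambda(q)}{\eta N_1}\Bigr)\Bigr)
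 \Bigl(1-\chi\Bigl(\frac n{\eta N_1}\Bigr)\Bigr),
\]
and call the result $I_\eta$. The remainder is an integral over $E_\eta$. Hence
\begin{equation}\label{eq:bad}
 |I_\eta|\lesssim D,\qquad |I-I_\eta|\lesssim D\Lambda^3\eta^{1/2}.
\end{equation}
On the support of $\Theta$, both $|\nabla\Psi|$ and $|n|$ are at least $\eta N_1$. Consequently
\begin{equation}\label{eq:cutoff}
 |\nabla_{p,q}(n\Theta)|\lesssim\frac{|n|}{\eta N_1}\le\Lambda\eta^{-1}|n| .
\end{equation}

\emph{Step 2 (gain in $T$).} Fix $j$, and use the other input frequency $\zeta_{3-j}$ as the integration variable. A derivative in $\zeta$ then falls on $\varphi(k/K)$, $n\Theta$, $g_{\theta_j}$ or $W_j$. Relative to the majorant in \eqref{eq:majorant}, the respective costs are $\Lambda$, $\Lambda/\eta$, $\ell_j+\Lambda$ and $\Lambda R_j$. Thus
\begin{equation}\label{eq:gainT}
 |\nabla I_\eta|\lesssim D\Lambda\eta^{-1}(R_j+\ell_j),\qquad j=1,2 .
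\end{equation}

\emph{Step 3 (gain in $\ell_1$).} Use $(\sigma_2,p)$ as integration variables. The Jacobian is one, and
\[
 \tau_2=\sigma_2+\alpha a_2\lambda(q),\qquad\tau_1=\tau-\tau_2,\qquad
 \sigma_1=\tau-\sigma_2-\alpha\Psi(p).
\]
Put $V=\alpha\nabla\Psi/|\nabla\Psi|^2$, so that $V\cdot\nabla_p\sigma_1=-1$. Then
\[
 \theta_1g_{\theta_1}(\sigma_1,p)
 =-V\cdot\nabla_p\bigl[g^\flat_{\theta_1}(\sigma_1,p)\bigr]
 +V\cdot(\nabla_\xi g^\flat_{\theta_1})(\sigma_1,p).
\]
Substitute this in $I_\eta$ and integrate the first term by parts. On the support of $\Theta$,
\[
 |V|\le(\eta N_1)^{-1},\qquad |\nabla\cdot V|\lesssim(\eta N_1)^{-2}.
\]
Since $\sigma_2$ is held fixed, a derivative of $g_{\theta_2}$ costs only $N_2^{-1}$. Both $\nabla_p\tau_1$ and $\nabla_p\tau_2$ are $O(N_2)$, so a derivative of either $W_j$ costs at most $\Lambda^2R$. The second term of the identity costs $|V|N_1^{-1}$. With \eqref{eq:majorant} and \eqref{eq:cutoff}, we obtain
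\begin{equation}\label{eq:gainl}
 |I_\eta|\lesssim\frac{D\Lambda^2R}{\eta^2N_1\theta_1}\lesssim D\Lambda^3\eta^{-2}\frac R{\ell_1}.
\end{equation}
Now apply $\chi_T$, using \eqref{eq:holder} with $\gamma=1$ for \eqref{eq:gainT}. Estimates \eqref{eq:bad}, \eqref{eq:gainT} and \eqref{eq:gainl} bound the result by
\[
 D\Lambda^3(\eta^{1/2}+\eta^{-2}\mu).
\]
The choice $\eta=\mu^{2/5}$ proves the lemma when $|\alpha|=1$.

\emph{Step 4 (the case $\nu=1$).} No cutoff is needed here. Use $|n|\lesssim N_1$, $|E|\lesssim N_2^3$, $h_{\theta_1}*h_{\theta_2}\lesssim\theta_1$ and the heat factor in \eqref{eq:g}. They give
\[
 |I|\lesssim N_1N_2^3\theta_1\br{\theta_1N_1^2}^{-2}
 \lesssim D\br{\theta_1N_1^2}^{-1}\lesssim D\min(1,\Lambda^2/\ell_1).
\]
Since $|\nabla n|\lesssim1\le\Lambda N_1$, the differentiation in Step~2 gives $|\nabla I|\lesssim D\Lambda(R_j+\ell_j)$. We conclude by \eqref{eq:holder}.
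\end{proof}

The next estimate sums over all time scales. Its loss in the radii involves only the smaller of the two numbers $\br{N_j}R_j$.

\begin{proposition}[Summed estimate]\label{prop:local}
Let $0<\beta\le1/80$. There is $b_0(\beta)\ge16/\beta$ such that the following holds for $b_0\le b<\infty$. Let $F_j$ be supported in $|z|\le2R_j$, and put $X=\min_j\br{N_j}R_j$. For $\gamma\in\{\beta/2,3\beta\}$,
\[
 \sum_{\theta_1,\theta_2}|\chi_TP_KB(u_1,u_2)|_b
 \lesssim D\Lambda^{C\beta}X^{\beta/2}\Bigl(\frac RT\Bigr)^\gamma|F_1|_b|F_2|_b .
\]
\end{proposition}
\begin{proof}
Choose $i$ with $X=\br{N_i}R_i$, let $j$ be the other index, and normalize $|F_i|_b=1$. Consider the linear map
\[
 F\longmapsto\chi_TP_KB\bigl(u_i,\ \G_{N_j}^{\theta_j}(\chi(z/2R_j)F)\bigr).
\]
Its value at $F_j$ is the term to be estimated. By Lemma~\ref{lem:sup} and \eqref{eq:bern}, its operator norm for $|\cdot|_\infty$ is
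\[
 \lesssim DX^{4/b}\min(1,\Lambda^C\mu^{1/5}).
\]
By \eqref{eq:L2} and \eqref{eq:decay}, its operator norm for $|\cdot|_2$ is
\[
 \lesssim X^C\ell_j\min(\ell_i^{1/b},\ell_i^{-1}).
\]
Apply the Riesz--Thorin theorem on the Fourier side. Since $1-2/b\ge40\beta$ and $D^{-2/b}\lesssim\Lambda^{4/b}$, the operator norm for $|\cdot|_b$ is
\begin{equation}\label{eq:interp}
 \lesssim D\Lambda^{C\beta}X^{C/b}\,\mu^{8\beta}\,\ell_j^{2/b}\min(\ell_i^{1/b},\ell_i^{-1})^{2/b}.
\end{equation}
The definition of $\mu$ gives
\[
 \mu^{8\beta}\le\min(1,R/\ell_j)^\beta\,\min(1,R/\ell_i)^{4\beta}\Bigl(\frac{R_i+\ell_i}T\Bigr)^\gamma .
\]
Each $\ell$ runs through a geometric progression. The sum over $\theta_j$ is
\[
 \sum\ell_j^{2/b}\min(1,R/\ell_j)^\beta\lesssim R^{2/b}.
\]
Split the sum over $\theta_i$ at $\ell_i=R_i$, and note that $0<\gamma-2/b<4\beta$. The two parts are bounded by constant multiples of
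\begin{align*}
 (R_i/T)^\gamma\sum\min(\ell_i^{1/b},\ell_i^{-1})^{2/b}
 &\lesssim T^{-\gamma}R_i^{2/b}R^{\gamma-2/b},\\
 T^{-\gamma}\sum\ell_i^{\gamma-2/b}\min(1,R/\ell_i)^{4\beta}
 &\lesssim T^{-\gamma}R^{\gamma-2/b}.
\end{align*}
The powers $R^{2/b}$ and $R^{-2/b}$ cancel. The sum of \eqref{eq:interp} is therefore $O(D\Lambda^{C\beta}X^{(C+2)/b}(R/T)^\gamma)$. It remains to choose $b_0$ with $(C+2)/b_0\le\beta/2$.
\end{proof}

\section{The space of sources}\label{sec:space}

Fix $\beta$ and $b$ as in Proposition~\ref{prop:local}. For $r>2$ define the weights
\[
 w_r(N)=\begin{cases}N^{5/4},&N\le1,\\ N^r,&N\ge1,\end{cases}
 \qquad \rho(N,R)=\frac{R^{2\beta}}{\min(\br N,R)^\beta}.
\]
The ratio $\rho/R^\beta$ is nondecreasing in $R$ and at least one. The ratio $\rho/R^{2\beta}$ is nonincreasing and at most one. Let $Z^r$ be the Banach space of real tempered distributions $F=\sum_NP_NF$ for which
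\[
 \norm F_{Z^r}=\sup_{N,R}\ w_r(N)\,\rho(N,R)\,|\chi_RP_NF|_b<\infty .
\]
On this space define the full Duhamel operator by
\[
 \G F=\sum_{N,R,\theta}\G_N^\theta(\chi_RP_NF).
\]

\begin{lemma}[Recovery of the velocity]\label{lem:recover}
Let $0\le m<r-\frac32$. The series converges absolutely in $C(J;H^m)$ on bounded intervals $J$. For $t_0\ge0$,
\[
 \sup_t\norm{\G F}_{H^m}\lesssim\norm F_{Z^r},\qquad
 \sup_t\norm{\G(\one_{t>t_0}F)}_{H^m}\lesssim\br{t_0}^{-\beta/2}\norm F_{Z^r}.
\]
If $P_NF\in L^1((-\infty,t);L^2)$ for all $N$ and $t$, then
\begin{equation}\label{eq:identify}
 \G F(t)=\sum_N\int_{-\infty}^tS(t-t')P_NF(t')\,dt'.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:trace}, the sum of the norms of the terms on a unit interval is
\[
 \lesssim\norm F_{Z^r}\sum_N\frac{N^{3/2}\br N^m}{w_r(N)}\sum_RR^{4/b-\beta}\log(2R).
\]
The first sum converges because $m<r-\frac32$, and the second because $4/b\le\beta/4$. Multiplication by $\one_{t>t_0}$ commutes with $\chi_RP_N$, is bounded for $|\cdot|_b$, and annihilates the pieces with $2R\le t_0$. This proves the second estimate. Formula \eqref{eq:identify} follows by dominated convergence in $\theta$ and $R$.
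\end{proof}

By the last expression in \eqref{eq:B}, the form $B$ is continuous from pairs of divergence-free $L^2$ fields to $H^{-3}$. We may therefore define
\[
 \BB(F,F')=\one_{t>0}\,B(\G F,\G F').
\]

\begin{proposition}[Global bilinear estimate]\label{prop:global}
Let $2<r\le r'$. If $\beta$ is sufficiently small in terms of $r$, and $b_0(\beta)\le b<\infty$, then
\[
 \norm{\BB(F,F')}_{Z^{r'}}\lesssim\norm F_{Z^{r'}}\norm{F'}_{Z^r}+\norm F_{Z^r}\norm{F'}_{Z^{r'}} .
\]
\end{proposition}
\begin{proof}
Expand both series. By symmetry it suffices to treat the terms in which $F$ has the larger frequency $N_1$, with $\norm F_{Z^{r'}}=\norm{F'}_{Z^r}=1$. The factor $\one_{t>0}$ is harmless by the M.~Riesz theorem. By Proposition~\ref{prop:local}, we must bound
\begin{equation}\label{eq:sum}
 \sum_{N_1\ge N_2}\frac{w_{r'}(K)\,D\Lambda^{C\beta}}{w_{r'}(N_1)\,w_r(N_2)}
 \sum_{R_1,R_2}\frac{\rho(K,T)\,X^{\beta/2}(R/T)^\gamma}{\rho(N_1,R_1)\,\rho(N_2,R_2)}
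\end{equation}
uniformly in $K$ and $T$. We choose $\gamma=3\beta$ when $R\le T$, and $\gamma=\beta/2$ otherwise.

\emph{Step 1 (radii).} The monotonicity properties of $\rho$ give
\[
 \rho(K,T)(R/T)^\gamma\le\rho(K,R)\min(R/T,T/R)^{\beta/2}.
\]
Also $\rho(K,R)\le\Lambda^\beta\rho(N_1,R)$. We claim that
\begin{equation}\label{eq:weight}
 \rho(N_1,R)\,X^\beta\le\Lambda^{2\beta}\rho(N_1,R_1)\,\rho(N_2,R_2).
\end{equation}
If $R=R_1$, this follows from $X\le\Lambda R_2$. If $R=R_2$, use $X\le\Lambda R_1\min(\br{N_1},R_2)$. The left side is then at most $\Lambda^\beta R_1^\beta R_2^{2\beta}$, and $R_2^{2\beta}\le\Lambda^\beta\rho(N_2,R_2)$. This proves \eqref{eq:weight}.

Since $X\ge\min(R_1,R_2)$, the inner sum in \eqref{eq:sum} is at most
\[
 \Lambda^{3\beta}\sum_{R_1,R_2}\min(R_1,R_2)^{-\beta/2}\min(R/T,T/R)^{\beta/2}\lesssim\Lambda^{3\beta}.
\]

\emph{Step 2 (frequencies).} Put $\epsilon=(C+3)\beta$, and take $\beta$ so small that $\epsilon<\min(\frac14,r-2)$. For $K\le16N_1$ we have $w_{r'}(K)/w_{r'}(N_1)\lesssim(K/N_1)^{5/4}$. By \eqref{eq:DL}, the sum \eqref{eq:sum} is
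\[
 \lesssim\sum_{N_1\ge K/16}\Bigl(\frac K{N_1}\Bigr)^{1/4-\epsilon}\
 \sum_{N_2}\frac{N_2^2(N_2+N_2^{-1})^\epsilon}{w_r(N_2)}\lesssim1 .\qedhere
\]
\end{proof}

The datum is represented by a source acting at negative times.

\begin{lemma}[The datum as a source]\label{lem:data}
Suppose that $2\beta\le\kappa$ and $2<r\le s-5/b$. There is a linear map $u_0\mapsto F_0$, independent of these exponents, such that
\[
 \norm{F_0}_{Z^r}\lesssim[u_0]_{s,\kappa},\qquad \G F_0(t)=S(t)u_0\quad(t\ge0).
\]
\end{lemma}
\begin{proof}
Let $\mathcal M(\xi)$ be the matrix symbol of $\nu\Delta+\alpha L$, and define
\[
 \widehat{F_0}(t,\xi)=\one_{t<0}\,e^{t\br\xi^2}\bigl(\br\xi^2-\mathcal M(\xi)\bigr)\widehat{u_0}(\xi).
\]
The second assertion follows from \eqref{eq:identify} and
\[
 \int_{-\infty}^0e^{t'(\br\xi^2-\mathcal M)}(\br\xi^2-\mathcal M)\,dt'=\mathrm{Id}.
\]
For the first, put $G=\br\xi^{s-1}\widehat{\curl u_0}$. The Biot--Savart law gives $\widetilde{P_NF_0}=\Xi_N(\zeta)G(\xi)$, where
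\[
 \Xi_N=\varphi(\xi/N)\,\frac{\br\xi^2-\mathcal M(\xi)}{\br\xi^2-i\tau}\,
 \frac{i\xi\times}{|\xi|^2\br\xi^{s-1}} .
\]
Both $|\Xi_N|$ and $\min(1,N)|\nabla\Xi_N|$ are bounded by a constant times
\[
 N^{-1}\br N^{1-s}\br{\tau/\br N^2}^{-1}\one_{|\xi|\le2N}.
\]
The $L^b$ norm of this function is $O(N^{-1}\br N^{1-s+5/b})$. Apply \eqref{eq:holder} with $\gamma=2\beta$, using the H\"older continuity of $G$. We obtain
\[
 |\chi_RP_NF_0|_b\lesssim R^{-2\beta}\min(1,N)^{-2\beta}N^{-1}\br N^{1-s+5/b}\,[u_0]_{s,\kappa}.
\]
This suffices, since $\rho(N,R)\le R^{2\beta}$ and $2\beta\le\frac14$.
\end{proof}

\section{Global regularity and linear asymptotics}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Order of choices.} First choose $r$ with $\max(2,m+\frac32)<r<s$, and put $r'=\max(r,5)$. Next choose $\beta\le\kappa/2$ as in Proposition~\ref{prop:global}. Finally choose $b\ge b_0(\beta)$ with $5/b\le\min(1,s-r)$. By \eqref{eq:scaling} we may assume that $\bar\nu=1$ and $M\le1/C_*$.

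\emph{Existence.} Lemma~\ref{lem:data} gives $\norm{F_0}_{Z^r}\le C_1M$. If $C_*$ is large, Proposition~\ref{prop:global} with equal indices shows that
\[
 F\longmapsto F_0+\BB(F,F)
\]
is a contraction on the ball of radius $2C_1M$ in $Z^r$. Let $F$ be its fixed point, and put $u=\G F$. This field is real and divergence free. Lemma~\ref{lem:recover} gives its continuity in $H^m$ and, after increasing $C_*$, the bound \eqref{eq:bound}. Each $P_N\BB(F,F)$ belongs to $L^\infty_tL^2_x$ and vanishes for $t<0$. Thus \eqref{eq:identify} applies, and $u$ satisfies \eqref{eq:duhamel} for $t\ge0$.

\emph{Regularity.} Suppose that $[u_0]_{6,\kappa}<\infty$. Lemma~\ref{lem:data} gives $\norm{F_0}_{Z^{r'}}\lesssim M+[u_0]_{6,\kappa}$. The Picard iterates starting at $F_0$ satisfy
\[
 \norm{F^{(j+1)}}_{Z^{r'}}\le\norm{F_0}_{Z^{r'}}+C_2M\norm{F^{(j)}}_{Z^{r'}}
\]
by Proposition~\ref{prop:global}, with $C_2=C_2(s,\kappa,m)$. Require $C_*\ge2C_2$. The iterates then have $Z^{r'}$ norm at most $2\norm{F_0}_{Z^{r'}}$. Each piece $\chi_RP_NF^{(j)}$ converges for $|\cdot|_b$, so the limit obeys the same bound. Since $3<r'-\frac32$, Lemma~\ref{lem:recover} shows that $u$ is strong and that
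\begin{equation}\label{eq:H3}
 \sup_{t\ge0}\norm{u(t)}_{H^3}\lesssim M+[u_0]_{6,\kappa}.
\end{equation}
In particular $\nabla u$ is bounded. Uniqueness and persistence of higher regularity follow from the local theory. If $u_0$ lies in every Sobolev space, the equation gives smoothness in time as well. Both \eqref{eq:bound} and \eqref{eq:H3} are invariant under \eqref{eq:scaling}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
\emph{(a)} When $\bar\nu=1$, Duhamel's formula gives
\[
 u(t)-S(t-t_0)u(t_0)=\G\bigl(\one_{t>t_0}\BB(F,F)\bigr)(t).
\]
We have $\norm{\BB(F,F)}_{Z^r}\lesssim M^2$. Lemma~\ref{lem:recover} proves the estimate with $\delta=\beta/2$, and \eqref{eq:scaling} gives the general case.

\emph{(b)} The group $e^{\alpha tL}$ is unitary on $H^m$. By (a), $e^{-\alpha tL}u(t)$ is Cauchy as $t\to\infty$, with the stated rate.

\emph{(c)} By \eqref{eq:H3}, the fields $u^\nu$ are bounded in $H^3$ uniformly in $t$ and $\nu$. The energy estimate for their difference is
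\[
 \tfrac d{dt}\norm{u^\nu-u^0}_{L^2}\le C\norm{u^\nu-u^0}_{L^2}+C\nu,
\]
where constants may now depend on $u_0$ and $\alpha$. Also $\norm{(1-e^{\nu t\Delta})u^0}_{L^2}\le C\nu t$. Hence the quantity $d_\nu(t)=\norm{u^\nu(t)-e^{\nu t\Delta}u^0(t)}_{L^2}$ tends to zero uniformly on every bounded interval $[0,t_0]$.

For $t\ge t_0$, apply (a) to both solutions. The heat flow commutes with $e^{\alpha tL}$, and both are contractions. Therefore
\[
 d_\nu(t)\le d_\nu(t_0)+C(1+t_0)^{-\delta}.
\]
Let $\nu\to0$ and then $t_0\to\infty$.
\end{proof}

\begin{remark}[Decaying forces]
Add $\PP f$ to the right side of \eqref{eq:main}, where $f$ is a real Schwartz field on $\R^4$. After normalization, the force has transform $\bar\nu^{-1}\widetilde f(\bar\nu\tau,\xi)$. By \eqref{eq:holder}, its $Z^{r'}$ norm is $O(\bar\nu^{2\beta-1})$ for $\bar\nu\ge1$. We may therefore add its restriction to $t>0$ to $F_0$ in the proof of Theorem~\ref{thm:main}. Thus every Schwartz datum and force give a global smooth solution once $|\alpha|$ exceeds a number independent of $\nu\ge0$. This class contains the compactly supported forces of OpenAI's Navier--Stokes blowup construction at $\alpha=0$; see \cite{LR}.
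\end{remark}

\section{Sharpness of the linear order}

We use a theorem of Choi and Jeong \cite[Theorem~1.5]{CJ}. It provides a global smooth solution $v$ of the ordinary Euler equations on $\R^3$, with $\curl v(0)\in C_c^\infty$, such that
\[
 \limsup_{t\to\infty}\norm{\curl v(t)}_{C^\gamma}=\infty\qquad\text{for every }\gamma>0 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $v_0=v(0)$. Since $H^2\subset C^{1/2}$, there is $t_1$ with $\norm{v(t_1)}_{H^3}>A$. By \eqref{eq:scaling} we may assume $M=1$.

If the assertion fails, there are coefficients $(\nu_j,\alpha_j)\to(0,0)$ whose strong solutions $u_j$ with datum $v_0$ satisfy $\norm{u_j}_{H^3}\le A$ throughout their lifespan. These solutions are global by the continuation criterion. Subtracting the Euler equation and testing with the difference gives
\[
 \tfrac d{dt}\norm{u_j-v}_{L^2}\le CA\norm{u_j-v}_{L^2}+CA(\nu_j+|\alpha_j|).
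\]
Hence $u_j(t_1)\to v(t_1)$ in $L^2$. Weak lower semicontinuity gives $\norm{v(t_1)}_{H^3}\le A$, a contradiction.
\end{proof}

\section{Conclusion}
On the whole space, an odd viscosity proportional to the size of a localized datum gives global regularity, uniform Sobolev bounds and linear asymptotics, with or without dissipation. The linear order is optimal for the uniform $H^3$ bound. Whether a solution with $\alpha\ne0$ can actually blow up below the threshold is not decided here. Neither is the sharp periodic threshold, for which waves cannot escape and the present mechanism is unavailable.

\end{document}
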